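\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\TwoTrees}{\textnormal{\textsc{TwoTrees}}}
\newcommand{\PCBC}{\textnormal{\textsc{PCBC}}}
\newcommand{\TropPCBC}{\textnormal{\textsc{TropPCBC}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Counting signs shows that mean payoff games are solved in polynomial time on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Allamigeon, Benchimol and Gaubert that mean payoff games with a flip invariant distribution are solved in polynomial time on average. We view a game as an oriented bipartite graph and solve it by pivoting on spanning trees of tight edges. These trees are determined by their degrees, and random flips orient each of them uniformly. A union bound then gives $O(\mu^4)$ operations on average, where $\mu$ is the size of the smaller side of the graph. A count of the same kind, over the real numbers, proves the theorem for the tropical shadow-vertex algorithm itself, with the original time bound.
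\end{abstract}

\maketitle

\section{Introduction}

A \emph{mean payoff game} is given by two $m\times n$ payment matrices $A$ and $B$. Two players, Max and Min, move a pawn between the columns and the rows. In one \emph{turn}, Min moves it from the current column $j$ to a row $i$, Max moves it to a column $j'$, and Max gains $A_{ij'}-B_{ij}$. The play lasts forever. An initial column is \emph{winning} for Max if he can ensure that the lower limit of his average gain per turn is nonnegative.

These games were studied by Ehrenfeucht and Mycielski~\cite{EM79}, and by Gurvich, Karzanov and Khachiyan~\cite{GKK88}, who asked how fast the winner can be found. Allamigeon, Benchimol and Gaubert~\cite{ABG14} showed that polynomial time suffices on average, provided that the game is generic and its distribution is unchanged when a row or a column is exchanged between $A$ and $B$. Their algorithm \TropPCBC{} is a tropical shadow-vertex simplex method. With $\mu:=\min(m,n)$, it makes $O(\mu^2)$ pivots and takes time $O(mn(m+n^2)\mu^2)$ on average.

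Their proof passes from games to tropical polyhedra by~\cite{AGG12}, and then to linear programs over generalized Puiseux series by~\cite{ABGJ15}. It evaluates the pivoting rule by optimizing over Newton polytopes. Finally, it imports the probabilistic bound of Adler, Karp and Shamir~\cite{AKS87}, transferred to a real closed field.

\subsection*{Contributions.}
We prove their theorem, under the same hypotheses, without appealing to any of these results.

In Section~\ref{sec:trees}, we obtain the average-case complexity of the games with no linear programming at all. We describe an algorithm that walks through spanning trees on the first $k$ rows and $l$ columns, for increasing $k$ and $l$. For given $k$ and $l$, there are at most $\binom{k+l-2}{k-1}$ candidate trees. Each has $2^{k+l-1}$ equally likely orientations, of which at most $2\min(k,l)$ allow it to be visited. Summing gives at most $\mu(\mu+1)$ pivots and the better time bound $O(\mu^4)$ (Theorem~\ref{th:trees}). This proof uses no outside result.

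The statement in~\cite{ABG14} names the algorithm \TropPCBC, which differs from ours. In Section~\ref{sec:shadow}, we prove that statement too, with its time bound (Theorem~\ref{th:shadow}). There we keep the idea of comparing with a classical simplex method, but one real matrix suffices, and a short count of lines replaces the count of trees. Sections~\ref{sec:trees} and~\ref{sec:shadow} are independent of each other.

\subsection*{Related work.}
Bounding the length of a pivoting path by counting candidates and their admissible signs is the method of Adler, Karp and Shamir~\cite{AKS87}, Adler and Megiddo~\cite{AM85}, and Todd~\cite{Tod86}; see also Haimovich~\cite{Hai83}. In particular, Section~\ref{subsec:lines} is a condensed variant of the argument of~\cite{AKS87}. The encoding of a game by a real linear program with exponential coefficients is due to Schewe~\cite{Sch09}.

Potentials, and their modification on a block of nodes, come from~\cite{GKK88}. The work closest to our tree algorithm is that of Loho~\cite{Loh20}, who finds certificates like those of Lemma~\ref{lem:certificate} by pivoting among signed forests in a triangulation of a product of simplices. Treating the nodes one at a time recalls the Cottle--Dantzig method, applied to games in~\cite{FJS10}. Lemma~\ref{lem:count} is known~\cite{BR84}, \cite[Section~12]{Pos09}, and we include its proof. We do not know of an earlier average-case analysis of games based on these trees.

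Mean payoff games have recently been shown to be solvable in strongly polynomial time in the worst case, by a recursive price search due to OpenAI; see Lu, Xiao and Fang~\cite{LXF26} and Comin~\cite{Com26}. This implies the existence of an algorithm that is polynomial on average. However, those proofs are much longer and use lattice reduction and the ellipsoid method. The best exponent given in~\cite{Com26} for these games exceeds $58$, and nothing follows about \TropPCBC. The smoothed analyses of~\cite{LS24,LS26,ACL26} concern independent continuous perturbations, whereas a flip invariant distribution may have finite support.

\section{Preliminaries}

\subsection{Orientations and flips}

We regard the rows and the columns as the two sides of a complete bipartite graph. The letters $i,k$ always denote rows, and $j,l,r$ columns. We write $[k]:=\{1,\dots,k\}$. The edge $ij$ receives the weight
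\[
w_{ij}:=\max(A_{ij},B_{ij}),
\]
and is oriented $i\to j$ if $A_{ij}>B_{ij}$, and $j\to i$ if $A_{ij}<B_{ij}$. To \emph{flip} a node is to exchange the corresponding row or column between $A$ and $B$. This reverses the edges at that node and leaves $w$ unchanged. In these terms, the model of~\cite{ABG14} is as follows.

\begin{assumption}\label{ass:model}
\leavevmode
\begin{enumerate}
\item[(i)] The distribution of $(A,B)$ is invariant under the flip of any node.
\item[(ii)] Almost surely, $A_{ij}$ and $B_{ij}$ are distinct real numbers for all $i,j$.
\item[(iii)] Almost surely, every square submatrix of $w$ has a unique perfect matching of maximum weight.
\end{enumerate}
\end{assumption}

All games below satisfy (ii) and (iii). By (i), flipping each node independently with probability $1/2$ does not change the distribution. \emph{It therefore suffices to fix one game and to bound expectations over these random flips.} Time is measured in arithmetic operations and comparisons, and entries are read only when needed.

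Our bounds involve the numbers $\pi(a,b):=\binom{a+b}{a}2^{-a-b}=\pi(b,a)$, which satisfy
\begin{equation}\label{eq:sums}
\sum_{b\ge0}\pi(a,b)=2,\qquad \sum_{b\ge0}b\,\pi(a,b)=2(a+1).
\end{equation}
To see this, evaluate $\sum_b\binom{a+b}{a}x^b=(1-x)^{-a-1}$ and its derivative at $x=1/2$.

\subsection{Potentials and tight edges}

Let $K\subset[m]$ and $L\subset[n]$ be nonempty. A \emph{potential} on $K\times L$ consists of real numbers $(p_i)_{i\in K}$ and $(q_j)_{j\in L}$ such that the \emph{slack} $p_i-q_j-w_{ij}$ is nonnegative for all $i\in K$ and $j\in L$. Edges of slack zero are called \emph{tight}.

\begin{lemma}\label{lem:forest}
The tight edges of a potential form a forest.
\end{lemma}

\begin{proof}
A cycle of tight edges splits into two perfect matchings of its nodes. Both have weight $\sum p_i-\sum q_j$, the sums being over these nodes, and no perfect matching of these nodes weighs more. This contradicts (iii).
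\end{proof}

\begin{lemma}\label{lem:certificate}
If some potential on $[m]\times L$ has a tight edge leaving every row, then every initial column is winning for Max. If some potential on $K\times[n]$ has a tight edge leaving every column, then no initial column is winning for Max.
\end{lemma}

\begin{proof}
In the first case, let Max follow these edges. Every turn $j,i,j'$ after the first has $j,j'\in L$, with $A_{ij'}=p_i-q_{j'}$ and $B_{ij}\le p_i-q_j$. Max thus gains at least $q_j-q_{j'}$. These terms telescope, so his total gain is bounded below.

In the second case, let Min follow these edges. Now $B_{ij}=p_i-q_j$ and $A_{ij'}\le p_i-q_{j'}$. Max gains at most $q_j-q_{j'}$, with equality only if $j\to i\to j'$ is a directed path of tight edges. An oriented forest has no closed directed walk, so the inequality is strict at least once in any $n$ consecutive turns. As there are finitely many possible turns, it is then strict by at least some fixed $\gamma>0$. The upper limit of the average gain is at most $-\gamma/n$.
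\end{proof}

\section{Average-case complexity of mean payoff games}\label{sec:trees}

\subsection{Pivoting on tight trees}

The algorithm \TwoTrees{} of Figure~\ref{fig:trees} builds one of the two certificates of Lemma~\ref{lem:certificate}. It works on the first $k$ rows and the first $l$ columns, and maintains the following invariant:
\begin{quote}
$(p,q)$ is a potential on $[k]\times[l]$. Each of these nodes, except row $k$ and column $l$, has one \emph{pointer}, which is a tight edge leaving it.
\end{quote}
By Lemma~\ref{lem:forest}, following pointers always leads to row $k$ or to column $l$. The pointers thus form two trees, $R$ rooted at row $k$ and $C$ rooted at column $l$. A \emph{pivot}, that is, an iteration of the loop, lowers the potential on $R$ until the two trees touch.

\begin{figure}[ht]
\begin{small}
\begin{algorithmic}[1]
\Procedure{TwoTrees}{$A,B$}
\State $k\gets1$, $l\gets1$, $p_1\gets w_{11}$, $q_1\gets0$
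\Loop
  \State let $R$ and $C$ be the trees of pointers rooted at row $k$ and at column $l$
  \State among the edges joining a row of $R$ to a column of $C$, let $e$ have the least slack $\delta$\label{line:min}
  \State subtract $\delta$ from the potential of every node of $R$\label{line:shift}
  \State make $e$ the pointer of its tail $v$, discarding the former pointer of $v$, if any
  \If{$v$ is row $k$}
     \State \textbf{if} $k=m$ \textbf{then return} ``Max wins''
     \State $k\gets k+1$, $p_k\gets\max_{j\le l}(q_j+w_{kj})$
  \ElsIf{$v$ is column $l$}
     \State \textbf{if} $l=n$ \textbf{then return} ``Min wins''
     \State $l\gets l+1$, $q_l\gets\min_{i\le k}(p_i-w_{il})$
  \EndIf
\EndLoop
\EndProcedure
\end{algorithmic}
\end{small}
\caption{Solving a game by pivoting on tight trees}\label{fig:trees}
\end{figure}

The invariant is preserved. Indeed, $e$ exists because the edge $kl$ is a candidate at Line~\ref{line:min}. Line~\ref{line:shift} keeps the pointers tight and decreases only the slacks of the candidates, each by $\delta$. So it yields a potential in which $e$ is tight. When a root acquires a pointer, the next node on its side becomes the root, with nonnegative slacks. By Lemma~\ref{lem:certificate}, any answer returned is correct for every initial column.

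Call a spanning tree on the first $k$ rows and $l$ columns a \emph{tight $(k,l)$-tree} if it is the set of tight edges of some potential on $[k]\times[l]$. This notion depends only on $w$. After Line~\ref{line:shift}, the pointers and $e$ form a spanning tree of tight edges, and no other edge is tight by Lemma~\ref{lem:forest}. We say that the pivot \emph{visits} this tight tree. The \emph{trunk} of a tight $(k,l)$-tree is its path between row $k$ and column $l$.

\begin{lemma}\label{lem:visited}
No tree is visited twice; in particular, \TwoTrees{} terminates. In a visited tree, the edges of the trunk point away from one of its nodes, and all other edges point towards the trunk.
\end{lemma}

\begin{proof}
The trunk consists of $e$ and the two paths of pointers from the ends of $e$ to the roots. Its edges point away from $v$. The remaining edges are pointers, and lead to the trunk.

Now consider a pivot that leaves $(k,l)$ unchanged. If $v$ is a row, it passes from $R$ to $C$, while the column it used to point to stays in $R$. If $v$ is a column, it passes from $C$ to $R$, while the row it used to point to stays in $C$. Either way, the discarded pointer joins a row of $C$ to a column of $R$, so it is not a candidate at the next pivot. It is the only tight edge between the two trees, so the next pivot has $\delta>0$.

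Hence $p_k-q_l$ strictly decreases from one visited $(k,l)$-tree to the next. This number is determined by the weights along the trunk, so these trees are distinct. Finally, $k$ and $l$ never decrease.
\end{proof}

\begin{example}
Let $A=\left(\begin{smallmatrix}0&0\\-2&-1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}-2&-2\\0&-2\end{smallmatrix}\right)$. The first two pivots make row $1$ point to column $1$, and column $1$ to row $2$. The third switches the pointer of row $1$ to column $2$. The fourth lowers row $2$ and column $1$ by $\delta=1$, and makes row $2$ point to column $2$. Both rows now have pointers, so Max wins.
\end{example}

\subsection{Average-case analysis}

\begin{lemma}\label{lem:count}
There are at most $\binom{k+l-2}{k-1}$ tight $(k,l)$-trees.
\end{lemma}

\begin{proof}
The degrees of the rows in a spanning tree are $k$ positive integers with sum $k+l-1$. There are $\binom{k+l-2}{k-1}$ such sequences, so it suffices to show that distinct tight trees $T,T'$ have distinct sequences.

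Let $D$ be the potential of $T'$ minus that of $T$, and let $U$ be the set of nodes where $D$ is largest. Since $T\ne T'$, some node lies outside $U$. Comparing slacks gives $D(i)\ge D(j)$ for $ij\in T$, and $D(i)\le D(j)$ for $ij\in T'$.

Thus every edge of $T$ that meets $U$ has its row in $U$. There are at least $|U|$ such edges, as one sees by rooting $T$ outside $U$. On the other hand, every edge of $T'$ with its row in $U$ lies inside $U$, and there are at most $|U|-1$ such edges. The rows in $U$ therefore have different total degrees in $T$ and $T'$.
\end{proof}

\begin{theorem}\label{th:trees}
Under Assumption~\ref{ass:model}, \TwoTrees{} finds the winner of the game with at most $\mu(\mu+1)$ pivots and in time $O(\mu^4)$ on average.
\end{theorem}

\begin{proof}
Flips do not change the set of tight $(k,l)$-trees. Fix one of them, and reveal the flips outwards from any of its nodes. Each new node decides the direction of one new edge, so the $2^{k+l-1}$ orientations of the tree are equally likely. The trunk has as many rows as columns, hence at most $2\min(k,l)$ nodes. By Lemma~\ref{lem:visited}, at most that many orientations allow a visit. The number $N_{kl}$ of pivots made at $(k,l)$ thus satisfies
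\[
\E[N_{kl}]\le\binom{k+l-2}{k-1}\frac{2\min(k,l)}{2^{k+l-1}}=\min(k,l)\,\pi(k-1,l-1).
\]
This bound is symmetric in $k$ and $l$, so we may suppose that $\mu=m$. Summing over $l$ with~\eqref{eq:sums} gives
\[
\sum_{k,l}\E[N_{kl}]\le\sum_{k=1}^{\mu}2k=\mu(\mu+1),\qquad
\sum_{k,l}kl\,\E[N_{kl}]\le\sum_{k=1}^{\mu}2k^2(k+1)=O(\mu^4).
\]
A pivot at $(k,l)$ takes time $O(kl)$, and the theorem follows.
\end{proof}

\section{Average-case complexity of the tropical shadow-vertex algorithm}\label{sec:shadow}

\subsection{A real model of the algorithm}

Let column $n$ be the initial one, and put $d:=n-1$. For a real number $t>1$, let $M_{ij}:=t^{w_{ij}}$ if $i\to j$, and $M_{ij}:=-t^{w_{ij}}$ otherwise. By (iii), for large $t$, every minor of $M$ is nonzero and has the sign of the term given by its heaviest matching. To the rows and the first $d$ columns we attach the following affine functions on $\R^d$:
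\[
g_i(x):=M_{i1}x_1+\dots+M_{id}x_d+M_{in},\qquad g_j(x):=x_j .
\]
Any $d$ of their gradients are independent, and no $d+1$ of the functions have a common zero. Let $\Pcal_k$ be the polyhedron defined by $x\ge0$ and $g_i\ge0$ for $i\le k$. A \emph{basis} is a set $H=I\sqcup J$ of $d$ nodes, with $I\subset[m]$ and $J\subset[d]$. It is \emph{feasible} for $\Pcal_k$ if $I\subset[k]$ and the common zero of the $g_h$, $h\in H$, lies in $\Pcal_k$.

\subsubsection*{The classical algorithm}
Let $u:=(\eps,\eps^2,\dots,\eps^d)$, where $\eps>0$ is chosen small after $t$. The algorithm \PCBC{} of~\cite{AKS87} starts at the origin and has phases $k=1,\dots,m$. Phase $k$ begins at the vertex minimizing $u\cdot x$ over $\Pcal_{k-1}$, and does nothing if that vertex lies in $\Pcal_k$. Otherwise, it follows the minimizer of $u\cdot x-\lambda g_k(x)$ over $\Pcal_{k-1}$ as $\lambda$ grows from $0$.

Explicitly, at a basis $H$, write $u=\sum_{h\in H}y_h\nabla g_h$ and $\nabla g_k=\sum_{h\in H}z_h\nabla g_h$. No coefficient is zero, and $H$ stays optimal as long as $y-\lambda z\ge0$. A \emph{pivot} selects the node $h$ with $y_h,z_h>0$ that minimizes $y_h/z_h$. It then moves along the edge of $\Pcal_{k-1}$ on which the functions indexed by $Z:=H\setminus\{h\}$ vanish. Taking $\lambda=y_h/z_h$ shows that
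\begin{equation}\label{eq:cone}
u\in\cone\bigl\{\nabla g_f : f\in Z\cup\{k\}\bigr\}.
\end{equation}
As $z_h>0$, the function $g_k$ strictly increases along the edge. If it reaches $0$, the phase ends at the basis $Z\cup\{k\}$, which minimizes $u\cdot x$ over $\Pcal_k$ by~\eqref{eq:cone}. If not, the pivot ends at the next vertex of $\Pcal_{k-1}$. When no node can be selected, we have $z\le0$. The maximum of $g_k$ over $\Pcal_{k-1}$ is then negative, and the algorithm returns ``Empty''. After phase $m$, it returns ``Non-empty''.

\subsubsection*{The tropical algorithm}
Let $\xi\in(\R\cup\{-\infty\})^n$ have nonempty \emph{support} $\{j:\xi_j>-\infty\}$. It defines a potential by $q_j:=\xi_j$ on the support and $p_i:=\max_j(w_{ij}+\xi_j)$. We say that $\xi$ \emph{satisfies} row $i$ if a tight edge leaves $i$, and \emph{balances} it if a tight edge also enters $i$. These are the tropical inequality and the tropical equation of row $i$.

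The algorithm \TropPCBC{} of~\cite{ABG14} follows the instructions of \PCBC{} without computing $M$ or $u$. These instructions raise two kinds of questions, which it answers as follows.
\begin{enumerate}
\item[(Q1)] \emph{Which node leaves the basis?} Let $\Delta:=\det(\nabla g_h)_{h\in H}$. The answer depends on the signs of $\Delta$, $\Delta y_h$, $\Delta z_h$ and $\Delta^2(y_hz_f-y_fz_h)$ for $f\neq h$, which are polynomials in the entries of $M$ and $u$. For each of them, \TropPCBC{} uses the sign of the heaviest term. Here $M_{ij}$ weighs $w_{ij}$, and $u_j$ weighs $-j\omega$ for an arbitrarily large $\omega$.
\item[(Q2)] \emph{Is a basis $I\sqcup J$ feasible for $\Pcal_k$?} \TropPCBC{} says yes if some $\xi$, with $\xi_n=0$ and $\xi_j=-\infty$ for $j\in J$, satisfies the rows in $[k]$ and balances those in $I$. This question is asked at the start of each phase, and at most $m$ times per pivot to find the next basis.
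\end{enumerate}

\begin{proposition}\label{prop:model}
For $t$ large enough, and then $\eps$ small enough, \TropPCBC{} makes the same pivots as \PCBC. It returns ``Non-empty'' if and only if column $n$ is winning for Max. A run with $N$ pivots takes time $O((N+1)\,mn(m+n^2))$.
\end{proposition}

\begin{proof}
\emph{The answers to (Q1) are right.} In the determinant $\Delta$, replace $\nabla g_h$ by $u$, or $\nabla g_f$ by $\nabla g_k$, or both. By multilinearity, the results are $\Delta y_h$, $\Delta z_f$ and $\Delta(y_hz_f-y_fz_h)$. Expanding along unit rows, we see that each polynomial in (Q1) is, up to sign, a minor or a product of two minors of the matrix $M$ with the row $u$ added.

Every such minor has a unique heaviest term, which gives its sign. We know this if $u$ is not involved. If it is, both the heaviest term and the sign for small $\eps$ come from the first available entry of $u$ times its cofactor, which is a signed minor of $M$. The same property then holds for products.

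\smallskip
\emph{The answers to (Q2) are right.} We first make an observation. Let $x(t)\in\R^n$ be nonnegative with largest entry $1$. Along some sequence $t\to\infty$, the vector $\log_t x(t)$ converges to some $\xi\in[-\infty,0]^n$ with nonempty support. If $(Mx(t))_i\ge0$ throughout, then $\xi$ satisfies row $i$, since otherwise the negative terms would dominate. Likewise, if $(Mx(t))_i=0$ throughout, then $\xi$ balances row $i$.

Put $L:=[n]\setminus J$, so that $|L|=|I|+1$. Suppose that $\xi$ is supported in $L$ and balances the rows in $I$. It then has at least $2|I|$ tight edges on the $2|I|+1$ nodes of $I\sqcup L$. By Lemma~\ref{lem:forest}, these edges form a spanning tree of $I\sqcup L$ in which every row has degree two, and the support is all of $L$.

Feasibility of a basis depends only on the signs of the minors of $M$, so it is the same for all large $t$. If the basis is feasible, append $x_n=1$ to its point, rescale, and apply the observation. The limit $\xi$ has $\xi_n$ finite by the last paragraph, and subtracting $\xi_n$ from every entry gives a vector as in (Q2).

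Conversely, let $\xi$ be as in (Q2). A row in $[k]\setminus I$ has only one tight edge, since a second would close a cycle, and this edge leaves the row. So, as $t\to\infty$, the rescaled matrix $(t^{q_j-p_i}M_{ij})_{i\le k,\,j\in L}$ has the following limit. Its rows in $I$ are differences $e_j-e_{j'}$ of unit vectors along a spanning tree of $L$, and its other rows are unit vectors. The former are independent, and their kernel is spanned by $(1,\dots,1)$, on which the latter are positive. By continuity, for large $t$ the kernel of $M_{I\times L}$ is spanned by a vector with entries $t^{q_j}(1+o(1))$, on which the rows in $[k]\setminus I$ are positive. The basis is therefore feasible.

\smallskip
\emph{The output is right.} The two algorithms make the same pivots, so the output tells whether $\Pcal_m$ is empty for all large $t$. If it is not, there is a nonzero $x\ge0$ with $Mx\ge0$, and the observation gives the first certificate of Lemma~\ref{lem:certificate}. If it is, Farkas' lemma gives a nonzero $x'\in\R^m$ with $x'\ge0$ and $-M^{\top}x'\ge0$. Apply the observation to $-M^{\top}$, and call the limit $\eta$. Then $p_i:=-\eta_i$ on its support and $q_j:=\min_i(p_i-w_{ij})$ give the second certificate.

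\smallskip
\emph{Running time.} Question (Q1) needs $O(n)$ optimal assignments of order at most $\mu+1$, hence time $O(n\mu^3)$. In (Q2), the kernel computation and Cramer's rule leave only one candidate: up to an additive constant, $\xi_j$ is the optimal assignment value of $w$ on $I\times(L\setminus\{j\})$. These values are found in time $O(n^3)$, by one assignment and one augmenting path for each $j$; compare~\cite{Plu90}. The candidate is tested in time $O(mn)$. A run asks at most $N+1$ questions of the first kind and $(N+1)m$ of the second.
\end{proof}

\subsection{Average-case analysis}\label{subsec:lines}

We can now prove the theorem of~\cite{ABG14} in its original form.

\begin{theorem}\label{th:shadow}
Under Assumption~\ref{ass:model}, \TropPCBC{} decides whether a given initial column is winning for Max with at most $\mu(\mu+3)/4$ pivots and in time $O(mn(m+n^2)\mu^2)$ on average.
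\end{theorem}

\begin{proof}
By Proposition~\ref{prop:model}, it suffices to count the pivots of \PCBC, with $t$ and $\eps$ suitable for all the finitely many flips of a fixed game. Conditioning on the flip of column $n$, we may assume that it is not flipped. The other flips are independent uniform signs $s_h=\pm1$. After the substitution $x_j\mapsto s_jx_j$, the flipped problem has constraints $s_hg_h\ge0$ and objective vector $(s_1\eps,\dots,s_d\eps^d)$. The hyperplanes $g_h=0$ do not depend on the signs.

A pivot of phase $k$ moves on a line $\{x: g_h(x)=0\text{ for } h\in Z\}$, where $Z$ consists of $d-1$ nodes among the first $k-1$ rows and $d$ columns. Each pair $(k,Z)$ occurs at most once, because $s_kg_k$ increases throughout the phase. Let $r\le d$ be the first column not in $Z$. Let $Z'$ be $Z$ without the columns $1,\dots,r-1$, and put
\[
a:=k-1,\qquad b:=d-r=|Z'|.
\]
The set $Z'$ is taken among $a$ rows and $b$ columns, so there are $\binom{a+b}{b}$ pairs $(k,Z)$ with given $a$ and $b$. Fix one. It can occur only if the signs meet two conditions.

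First, the line must contain an edge of the flipped polyhedron $\Pcal_{k-1}$. This polyhedron has $a+1$ constraints outside $Z$, including that of column $r$. They cut the line into at most $a+2$ intervals, and each interval is feasible for just one choice of their signs. The first condition thus has probability at most $(a+2)2^{-a-1}$.

Second, the flipped version of~\eqref{eq:cone} must hold. Delete the first $r-1$ coordinates. The unit vector $e_r$ and the gradients $\nabla g_h$ with $h\in Z'\cup\{k\}$ become $b+2$ vectors of $\R^{b+1}$, any $b+1$ of which are independent. Hence $e_r=\sum_h c_h\nabla g_h$ there, with every $c_h$ nonzero. The objective vector becomes $\eps^r(s_re_r+O(\eps))$. For small $\eps$, the second condition therefore forces
\[
s_h=s_r\sign(c_h)\qquad\text{for all } h\in Z'\cup\{k\}.
\]
These $b+1$ signs $s_h$ are not among those of the first condition. Given the latter, they are all right with probability $2^{-b-1}$.

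Consequently, the number $N$ of pivots satisfies
\[
\E[N]\le\frac14\sum_{a=0}^{m-1}\sum_{b=0}^{n-2}(a+2)\,\pi(a,b).
\]
By~\eqref{eq:sums}, summing first over $b$ bounds this by $\frac12\sum_{a=0}^{m-1}(a+2)=m(m+3)/4$. Summing first over $a$ bounds it by $\frac12\sum_{b=0}^{n-2}(b+3)\le n(n+3)/4$.
\end{proof}

\section{Conclusion}

Both algorithms are fast on average for the same reason. Each pivot is charged to a tree or a line from a list that flips do not change. The list has binomial size, and using one of its members prescribes nearly all the signs involved, so that~\eqref{eq:sums} makes the total quadratic. For \TwoTrees, the whole argument takes place in the graph of the game. It would be interesting to know whether this algorithm also has polynomial smoothed complexity.

\end{document}
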